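\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bool}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\prBPP}{\mathsf{prBPP}}
\newcommand{\AvgBPP}{\mathsf{AvgBPP}}
\newcommand{\DistPH}{\mathsf{DistPH}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\pK}{\mathsf{pK}}
\newcommand{\Gap}{\mathsf{Gap}\textnormal{-}\allowbreak\mathsf{MINpKT}}
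\newcommand{\Mild}{\mathsf{Mild}\textnormal{-}\allowbreak\Gap}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Eval}{\mathsf{Eval}}

\title{PH Heuristica and the Time Gap: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does average-case easiness of the polynomial hierarchy ($\PH$) imply its worst-case easiness? Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} recently showed that this question is equivalent to one about probabilistic Kolmogorov complexity with $\PH$ oracles: if it can be estimated efficiently with a polynomial slack in the time bound, can it also be estimated with an additive slack?

We give a short, self-contained proof of their theorem. One prefix search, analyzed by counting programs, converts an estimator with polynomial slack into an average-case algorithm and an estimator with additive slack into a worst-case algorithm. To obtain an estimator from average-case easiness, we decode a random linear hash by resampling its columns. The proof needs no symmetry of information, language compression, hybrid argument, list decoding, or reduction to the uniform distribution.
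\end{abstract}

\section{Introduction}

\subsection{Overview}

Among Impagliazzo's five worlds \cite{Imp95}, Heuristica is the one where $\NP$ is hard in the worst case but easy on average. Even its analogue for the polynomial hierarchy has not been ruled out. Doing so means proving that
\begin{equation}\label{eq:heuristica}
\DistPH\subseteq\AvgBPP \quad\Longrightarrow\quad \PH\subseteq\BPP .
\end{equation}
Hirahara \cite{Hir21} (see also \cite{GKLO22}) obtained the weaker conclusion that $\PH$ has algorithms running in time $2^{O(n/\log n)}$. His method was meta-complexity, the study of how hard it is to estimate quantities such as time-bounded Kolmogorov complexity.

Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} then showed that (\ref{eq:heuristica}) is itself a statement of meta-complexity: its premise and its conclusion each express the easiness of an estimation problem. Their proof draws on much of the modern theory, including the witness compression framework of Hu, Lu, and Oliveira \cite{HLO26}, to which several of its steps are deferred. This raises a question:
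\begin{center}
\emph{Can the equivalence be proved directly from the definitions?}
\end{center}
We show that it can. Besides the Markov, Chebyshev, and Chernoff bounds, the only outside result we need is the textbook fact that $\NP\subseteq\BPP$ implies $\PH\subseteq\BPP$.

\subsection{Results}

Write $\pK^{t,\cO}(x)$ for the probabilistic Kolmogorov complexity of $x$ with time bound $t$ and oracle $\cO$. In both problems below, a positive instance has complexity at most $s$ at time $t$. A negative instance has complexity logarithmically above $s$ at a later time. That time is $\poly(t)$ for $\Gap^{\cO}$ and $t+\poly(|x|)$ for $\Mild^{\cO}$. The formal definitions in Section~\ref{sec:prelim}, including the machine model, are those of \cite{GHLLO26}.

\begin{theorem}[Main Equivalence {\cite[Theorem 1.1]{GHLLO26}}]\label{t:main}
Each of these two implications holds if and only if the other does.
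\begin{enumerate}
\item $\DistPH\subseteq\AvgBPP\implies\PH\subseteq\BPP$.
\item $\Gap^{\PH}\in\prBPP\implies\Mild^{\PH}\in\prBPP$.
\end{enumerate}
\end{theorem}

Our contribution is the proof, which appears in Section~\ref{sec:proof}. Like the original, it establishes the stronger fact that the two premises are equivalent and the two conclusions are equivalent.

\subsection{Techniques}

There are four implications to prove, and one of them is routine. The table shows what we use for the other three.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.7cm}p{6.9cm}p{4.2cm}}
\hline
\textbf{Implication} & \textbf{Ingredients in \cite{GHLLO26}} & \textbf{Ingredients here}\\
\hline
Mild gap easy $\Rightarrow$\newline $\PH$ easy &
Language compression for $\mathsf{pnK}$, the lifted measure $\ell$-$\pK$ and its symmetry of information, direct product reconstruction, telescoping &
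Prefix search and counting\\
Standard gap easy $\Rightarrow$\newline $\PH$ easy on average &
Symmetry of information, oracle removal, estimation of computational depth, the Impagliazzo--Levin theorem \cite{IL90} &
The same search, counting, and pairwise independence\\
$\PH$ easy on average $\Rightarrow$\newline standard gap easy &
Worst-case to average-case reduction through generator reconstruction \cite{Hir18,HLO26} &
Resampling a matrix column\\
\hline
\end{tabular}
\end{center}

\paragraph{Listing Cheap Extensions.}
Let $z$ begin with a satisfiable formula of length $m$, and let $y^*$ be its first satisfying assignment. Call $y\in\bool^m$ \emph{cheap} if appending it to $z$ raises the $\SAT$-oracle complexity by only $O(\log m)$. Every prefix of $y^*$, padded with zeros, is cheap, because the oracle can compute it. So we grow candidates bit by bit, and use the estimator to discard those that are not cheap. For any limit $N$, we either find $y^*$ or collect $N$ distinct cheap extensions of $z$.

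\paragraph{The Mild Gap.}
In the second case we append a \emph{random} one of these extensions to $z$ and search again. Each round adds $\log N$ bits of entropy to $z$, but only $O(\log m)$ bits of complexity. If $N$ is a large enough polynomial, then after $m$ rounds the entropy exceeds the complexity, which counting forbids. Hence some round is very likely to find a satisfying assignment. We can afford $m$ rounds because each one increases the time bound only additively.

\paragraph{The Standard Gap.}
Here each round raises the time bound to a constant power, so we can afford only constantly many rounds. We spend one on each quantifier of a $\PH$ language. Counting shows that a typical input has only polynomially many cheap extensions, so the limit $N$ is rarely reached.

\paragraph{From Heuristics to Estimators.}
Average-case easiness gives a test that distinguishes $(H,Hx)$ from uniform with small error, where $H$ is a random matrix with slightly more rows than the complexity of $x$. Resample column $i$ of $H$ while keeping the old hash value. If $x_i=0$, the distribution of the pair is unchanged. If $x_i=1$, it becomes exactly uniform. So the test reveals $x_i$, and every $x$ on which it works has the short description $Hx$.

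\subsection{Related Work}

The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{GHLLO26}, part of which first appeared in \cite{GHLLO25}. We keep its division into two correspondences and, in essence, its proof of the routine implication. We also borrow its idea of treating one quantifier at a time while discarding candidates of high joint complexity. The deterministic form of the average-case correspondence is due to Hirahara \cite{Hir20b}.

The closest precursor of our mild gap argument is \cite{HLO26}, which proves that $\NP\subseteq\BPP$ if nondeterministic time-bounded Kolmogorov complexity is easy to compute. The insight that additive time overheads can be paid polynomially many times comes from there. That argument pads with uniform bits and relies on reconstruction, whereas ours pads with the output of a failed search. Its analysis is an entropy compression argument in the style of Moser \cite{Mos09}. We claim no novelty for searching among low-complexity prefixes of the first witness, an idea we associate with Hirahara's hardness results for $\SAT$-oracle Kolmogorov complexity \cite{Hir20a}.

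The plan of turning a heuristic into a distinguisher, and a distinguisher into a short description, is from \cite{Hir18}. The pair $(H,Hx)$ is Hirahara's direct product generator \cite{Hir20a,Hir21}, analyzed for $\pK$ in \cite{GKLO22}. In place of its usual reconstruction we use a rerandomization trick familiar from search-to-decision reductions in cryptography \cite{IN96,Reg09}. Finally, Lemma~\ref{l:coding} is the coding theorem of Lu, Oliveira, and Zimand \cite{LOZ22}, for which we include a proof by pairwise independent sampling \cite{CG89}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base two, $zy$ is the concatenation of $z$ and $y$, and $\bool^n$ is identified with $\F^n$. PPT stands for probabilistic polynomial time.

\subsection{Computational Model}

Programs have an oracle and a sequentially accessed random tape. In $t$ steps a program reads at most the first $t$ random bits and prints at most $t$ symbols. Given its oracle, it can be simulated in time polynomial in its size and $t$. A fixed machine with an advice string $\alpha$ is a program of size $|\alpha|+O(\log(|\alpha|+2))$.

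Theorem~\ref{t:main} is stated in \cite[Section 2.1]{GHLLO26} for a model with \emph{efficient composition}. We use this property in the following form, where $p$ is a fixed polynomial. Suppose a program of size $s_1$ prints $z$ in time $t_1$ on random tape $r$, and a deterministic program of size $s_2$ with the same oracle maps $z$ to $z'$ in time $t_2$. Then a program of size at most $s_1+s_2+\log p(|z|+|z'|)$ prints $z'$ on tape $r$ within time $t_1+p(t_2)+p(|z|+|z'|)$.

\subsection{Time-Bounded Kolmogorov Complexity}

\begin{definition}[$\pK^t$]
Let $\K^{t,\cO}(x;r)$ be the least size of a program that prints $x$ within $t$ steps using oracle $\cO$ and random tape $r$. For $\lambda\in[0,1]$, let
\[
\pK^{t,\cO}_\lambda(x)=\min\Big\{s\in\mathbb{N}\;\Big|\;\Pr_{r\sim\bool^t}\big[\K^{t,\cO}(x;r)\le s\big]\ge\lambda\Big\},
\]
where $\min\emptyset=\infty$. An empty oracle is dropped from the notation.
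\end{definition}

Raising $t$, lowering $\lambda$, or adding an oracle cannot increase this quantity. We refer to this as \emph{monotonicity}.

\subsection{Meta-Complexity}

\begin{definition}[$\Gap$ and $\Mild$]
Fix an oracle $\cO$ and a gap function $\rho$. An instance is a tuple $(x,1^s,1^t,1^a,1^b)$ with $1\le b\le a$. It is a YES instance of both problems if $\pK^{t,\cO}_{b/a}(x)\le s$. It is a NO instance if
\[
\pK^{t',\cO}_{(b-1)/a}(x)\ge s+\log\rho(t+a+b),
\quad\text{where}\quad
t'=\begin{cases}
\rho(t+a+b)&\text{for }\Gap^{\cO},\\
t+\rho(|x|+a+b)&\text{for }\Mild^{\cO}.
\end{cases}
\]
Either problem is said to be in $\prBPP$ if this is so for some $\rho(u)=u^c$ with $c>0$ constant. The superscript $\PH$ means that this holds for every $\cO\in\PH$, with $c$ allowed to depend on $\cO$.
\end{definition}

\subsection{Average-Case Complexity}

A family $\cD=\{\cD_n\}$ of distributions on $\bool^*$ is \emph{samplable} if some PPT algorithm has output distribution $\cD_n$ on input $1^n$. The class $\DistPH$ consists of the pairs $(L,\cD)$ with $L\in\PH$ and $\cD$ samplable. Such a pair is in $\AvgBPP$ if it has an \emph{errorless heuristic scheme}, that is, a PPT algorithm $A$ such that for all $n$ and $k$:
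\begin{enumerate}
\item every $x$ in the support of $\cD_n$ satisfies $\Pr_A[A(x,1^n,1^k)\in\{L(x),\bot\}]\ge 4/5$;
\item with probability at least $1-1/k$ over $x\sim\cD_n$, we have $\Pr_A[A(x,1^n,1^k)=\bot]<1/5$.
\end{enumerate}

\subsection{Useful Tools}

\begin{lemma}[Counting]\label{l:count}
For $\lambda>0$, at most $2^{s+1}/\lambda$ strings $z$ satisfy $\pK^{t,\cO}_\lambda(z)\le s$.
\end{lemma}
\begin{proof}
For each $r$, at most $2^{s+1}$ strings satisfy $\K^{t,\cO}(z;r)\le s$. Each string in the statement contributes at least $\lambda$ to the expectation of this number.
\end{proof}

\begin{lemma}[Coding \cite{LOZ22}]\label{l:coding}
For every samplable $\cD$ there is a polynomial $g$ such that every $x$ in the support of $\cD_n$ satisfies $\pK^{g(n)}_{1/2}(x)\le\log(1/\cD_n(x))+\log g(n)$.
\end{lemma}
\begin{proof}
Let the sampler use a seed of $\ell=\poly(n)$ bits, and put $d=\lceil\log(2/\cD_n(x))\rceil\le\ell+1$. Read $G\in\F^{\ell\times d}$ and $w\in\F^\ell$ from the random tape. The seeds $Gv+w$, for $v\in\F^d$, are uniform and pairwise independent. The number of them that produce $x$ has mean at least $2$ and variance at most its mean. By Chebyshev's inequality, it is nonzero with probability at least $1/2$. In that event, $n$ and a suitable $v$ are enough advice to print $x$ in time $\poly(n)$.
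\end{proof}

\section{Proof of the Equivalence Theorem}\label{sec:proof}

The next two theorems match the conclusions and the premises, respectively, of the implications in Theorem~\ref{t:main}. Together they prove it.

\begin{theorem}\label{t:worst}
$\PH\subseteq\BPP\iff\Mild^{\PH}\in\prBPP$.
\end{theorem}

\begin{theorem}\label{t:avg}
$\DistPH\subseteq\AvgBPP\iff\Gap^{\PH}\in\prBPP$.
\end{theorem}

Theorem~\ref{t:worst} follows from Lemmas~\ref{l:easy} and~\ref{l:hard}, and Theorem~\ref{t:avg} from Lemmas~\ref{l:avg-to-gap} and~\ref{l:gap-to-avg}. We begin with the search procedure used in both backward directions.

\subsection{Listing Cheap Extensions}\label{sec:list}

Let $f(1^m,z)\in\bool^m$ be computable in deterministic polynomial time with an oracle $\cO$. We abbreviate it to $f(z)$, and call an $m$-bit string a \emph{block}. The number of rounds $R$ and the time bounds $t_0,\dots,t_{3R}$ depend on which assumption we have:
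\begin{itemize}
\item \textbf{Standard setting.} $\Gap^{\cO}\in\prBPP$, the number $R\ge1$ is a constant, and $t_{i+1}=t_i^{\,c}$.
\item \textbf{Mild setting.} $\Mild^{\cO}\in\prBPP$, the number $R$ equals $m$, and $t_{i+1}=t_i+m^c$.
\end{itemize}
In both settings $t_0=m^c$, where $c$ is any sufficiently large integer constant, and so $t_{3R}=\poly(m)$. We assume throughout that $m$ is sufficiently large. Define
\[
\mu_i(z)=\pK^{t_i,\cO}_{(6R-i)/(12R)}(z)\qquad(0\le i\le 3R).
\]
Monotonicity gives $\mu_0\ge\mu_1\ge\dots\ge\mu_{3R}$, and the probability thresholds fall from $1/2$ to $1/4$. By printing $z$ from advice, and by Lemma~\ref{l:count},
\begin{equation}\label{eq:basic}
\mu_0(z)\le 2|z|\ \text{ for } m\le|z|\le(R+1)m,
\qquad\text{and}\qquad
|\{z:\mu_{3R}(z)\le s\}|\le 2^{s+3}.
\end{equation}

\begin{lemma}[List Lemma]\label{l:list}
In either setting, there are an integer $\Delta=O(\log m)$ and a PPT algorithm $\List$ with the following property. Given $1^m$, $1^N$ with $N\ge1$, and a string $z$ of $j+1$ blocks with $0\le j<R$, it outputs a nonempty set $Y$ of at most $N$ blocks. Except with probability $2^{-m-N}$, the call \emph{succeeds}, meaning that:
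\begin{enumerate}
\item every $y\in Y$ satisfies $\mu_{3j+3}(zy)\le\mu_{3j}(z)+3\Delta$;
\item if $|Y|<N$, then $f(z)\in Y$.
\end{enumerate}
The value $\Delta$ does not depend on $N$.
\end{lemma}

\begin{proof}
Put $\Delta=C\lceil\log m\rceil$, where the integer $C$ is large enough given $c$. We need two facts about each index $i<3R$.

\paragraph{Extending.}
For $0\le h\le m$, let $f_h(z)$ be $f(z)$ with all bits after the first $h$ set to zero. With oracle $\cO$ and advice $(m,h)$, the map $z\mapsto zf_h(z)$ takes time bounded by a polynomial in $m$ that does not depend on $c$. Since $t_{i+1}\ge t_i+m^c$, efficient composition, applied to each random tape, gives
\begin{equation}\label{eq:extend}
\mu_{i+1}(zf_h(z))\le\mu_i(z)+\Delta .
\end{equation}

\paragraph{Estimating.}
Given $w$ with $m\le|w|\le(R+1)m$, run the assumed gap algorithm on the instances $(w,1^s,1^{t_i},1^{12R},1^{6R-i})$ for $s=0,\dots,2|w|$. Let $E_i(w)$ be the least accepted $s$, or $0$ if there is none. If all answers on YES and NO instances are correct, then
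\begin{equation}\label{eq:estimate}
\mu_{i+1}(w)-\Delta\le E_i(w)\le\mu_i(w).
\end{equation}
The upper bound holds because $s=\mu_i(w)\le2|w|$ gives a YES instance. For the lower bound, an accepted instance is not a NO instance. The time $t'$ in the NO condition is at most $\rho(t_i+18R)$ in the standard setting and at most $t_i+\rho(|w|+18R)$ in the mild setting. In both cases $t'\le t_{i+1}$ for large $c$. Hence $\mu_{i+1}(w)<E_i(w)+\log\rho(t_i+18R)\le E_i(w)+\Delta$.

\paragraph{The Algorithm.}
Let $i=3j$, and let $e_h$ be the $h$-th unit vector.
\begin{quote}
Set $\theta=E_i(z)+2\Delta$ and $Y=\{0^m\}$. For $h=1,\dots,m$, do the following. Form the set $\{y\oplus e_h: y\in Y\}$, and add to $Y$ each of its members $y'$ with $E_{i+2}(zy')\le\theta$. If now $|Y|\ge N$, output $N$ elements of $Y$ and stop. If all $m$ stages finish, output $Y$.
\end{quote}
At most $mN+1$ estimates are computed. By majority voting in the gap algorithm, we can ensure in time $\poly(m,N)$ that all of them satisfy (\ref{eq:estimate}), except with probability $2^{-m-N}$. Suppose they do.

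\paragraph{Correctness.}
Item 1 holds for $0^m=f_0(z)$ by (\ref{eq:extend}) and monotonicity. Every other $y\in Y$ passed the test, so
\[
\mu_{i+3}(zy)\le E_{i+2}(zy)+\Delta\le\theta+\Delta\le\mu_i(z)+3\Delta .
\]
For Item 2, the block $f_h(z)$ passes whenever it is tested, because
\[
E_{i+2}(zf_h(z))\le\mu_{i+2}(zf_h(z))\le\mu_{i+1}(z)+\Delta\le E_i(z)+2\Delta=\theta .
\]
Since $f_h(z)$ equals $f_{h-1}(z)$ or $f_{h-1}(z)\oplus e_h$, induction shows that $f_h(z)\in Y$ after stage $h$. An output of fewer than $N$ blocks comes after all $m$ stages, so it contains $f_m(z)=f(z)$.
\end{proof}

\subsection{Characterizing Worst-Case Easiness of \texorpdfstring{$\PH$}{PH} via the Mild Gap}

\subsubsection{The Easy Direction}

\begin{lemma}\label{l:easy}
If $\PH\subseteq\BPP$, then $\Mild^{\PH}\in\prBPP$.
\end{lemma}
\begin{proof}
Fix $\cO\in\PH$ and take $\rho(u)=u$. Deciding whether $\K^{t,\cO}(x;r)\le s$, given $(x,1^s,1^t,r)$, is a problem in $\NP^{\cO}\subseteq\PH\subseteq\BPP$. The fraction of $r\in\bool^t$ with this property is at least $b/a$ on YES instances. By monotonicity, it is below $(b-1)/a$ on NO instances. Testing $O(a^2)$ random strings $r$, with reduced error, separates the two cases.
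\end{proof}

\subsubsection{The Hard Direction}

\begin{lemma}\label{l:hard}
If $\Mild^{\SAT}\in\prBPP$, then $\PH\subseteq\BPP$.
\end{lemma}
\begin{proof}
Since $\NP\subseteq\BPP$ implies $\PH\subseteq\BPP$ \cite{Zac88}, it suffices to decide $\SAT$. A formula $\varphi\in\bool^m$ has at most $m$ variables, so we regard blocks as assignments. Let $f(z)$ be the lexicographically first block that satisfies the formula in the first block of $z$, or $0^m$ if there is none. This is computable in polynomial time with a $\SAT$ oracle. Apply Lemma~\ref{l:list} in the mild setting, with $N=2^{3\Delta+3}=\poly(m)$, and consider the following algorithm.
\begin{quote}
Set $z_0=\varphi$. For $j=0,\dots,m-1$, run $\List$ on $z_j$ to obtain $Y_j$. If a member of $Y_j$ satisfies $\varphi$, accept. Otherwise choose $y\in Y_j$ uniformly and set $z_{j+1}=z_jy$. Reject if no round accepts.
\end{quote}
The algorithm runs in polynomial time and never accepts an unsatisfiable formula.

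Let $\varphi$ be satisfiable, and suppose that every call succeeds but the algorithm rejects. By Item 2 of Lemma~\ref{l:list}, every $Y_j$ has exactly $N$ elements. By Item 1 and $\mu_0(\varphi)\le2m$, the final string $z_m$ lies in
\[
S=\{z:\mu_{3m}(z)\le 2m+3m\Delta\},
\]
and $|S|\le2^{2m+3m\Delta+3}$ by (\ref{eq:basic}).

Fix $z\in S$. Whatever happened before round $j$, the probability that $|Y_j|=N$ and the chosen $y$ is the next block of $z$ is at most $1/N$. So the probability that all lists have size $N$ and $z_m=z$ is at most $N^{-m}$. Summing over $S$ and adding the probability of a failed call, we get
\[
\Pr[\text{reject}]\le 2^{2m+3m\Delta+3}\cdot2^{-(3\Delta+3)m}+m2^{-m}=(m+8)2^{-m}.
\]
This is below $1/3$ for large $m$. Shorter formulas are decided by exhaustive search.
\end{proof}

\subsection{Easiness of the Standard Gap from Average-Case Easiness of \texorpdfstring{$\PH$}{PH}}

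\begin{lemma}\label{l:avg-to-gap}
If $\DistPH\subseteq\AvgBPP$, then $\Gap^{\PH}\in\prBPP$.
\end{lemma}
\begin{proof}
Fix $\cO\in\PH$. Consider an instance $(x,1^s,1^t,1^a,1^b)$, and write $n=|x|$ and $u=t+a+b\ge2$. We take $\rho(u)=u^c$ for a large constant $c$. If $n>t$, the instance is not YES, and we reject. Otherwise, if $s\ge n$, printing $x$ from advice shows that it is not NO, and we accept. So assume $s<n\le t$, and set
\[
q=3an,\qquad \ell=aq,\qquad d=s+1+\lceil\log(\ell q)\rceil=s+O(\log u).
\]

\paragraph{The Test.}
Consider triples $(\vec r,H,v)$, where $\vec r=(r_1,\dots,r_\ell)$ with $r_j\in\bool^t$, $H\in\F^{d\times n}$, and $v\in\F^d$. Each triple is tagged with $n,s,t,a$ in unary. Define a language $M$ by
\[
(\vec r,H,v)\in M\iff \exists j\le\ell\ \ \exists x'\in\bool^n:\quad \K^{t,\cO}(x';r_j)\le s\ \text{ and }\ Hx'=v .
\]
Then $M\in\NP^{\cO}\subseteq\PH$. For fixed $\vec r$ and $H$, at most $\ell2^{s+1}\le2^d/q$ values of $v$ give a member of $M$. So a uniform triple is in $M$ with probability at most $1/q$.

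The uniform distributions on triples form a samplable family, indexed by $\langle n,s,t,a\rangle$ through the Cantor pairing function. Take an errorless heuristic scheme for $M$ on this family, with failure parameter $k=q$. On each member of $M$, it answers ``no'' with probability at most $1/5$. On all but a $2/q$ fraction of triples, it answers ``no'' with probability above $3/5$. Let $T$ run the scheme $O(\log q)$ times, output $1$ if more than $2/5$ of the answers are ``no'', and output $0$ otherwise. Then $T$ uses no oracle and runs in time $\poly(u)$. By the Chernoff bound,
\begin{equation}\label{eq:test}
\Pr_T[T(w)=1]\le\frac1q\ \text{ for every triple } w\in M,
\qquad
\Pr_{\text{uniform }w,\;T}[T(w)=0]\le\frac3q .
\end{equation}
For uniform $\vec r$ and $H$, define
\[
\beta=\Pr_{\vec r,H,T}\,[T(\vec r,H,Hx)=1].
\]
We show that $\beta\le2/q$ on YES instances and $\beta>3/q$ on NO instances. Estimating $\beta$ from $O(q^2)$ samples then decides the problem.

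\paragraph{YES Instances.}
Each $r_j$ independently satisfies $\K^{t,\cO}(x;r_j)\le s$ with probability at least $b/a\ge1/a$. Thus $(\vec r,H,Hx)\notin M$ with probability at most $(1-1/a)^{aq}\le1/q$. By (\ref{eq:test}), $\beta\le2/q$.

\paragraph{NO Instances.}
Since $(b-1)/a\le1-1/a$, the following claim shows that for large $c$ an instance with $\beta\le3/q$ is not a NO instance.

\begin{claim}
If $\beta\le3/q$, then $\pK^{\poly(u)}_{1-1/a}(x)\le s+O(\log u)$, where the hidden constants depend only on $\cO$.
\end{claim}
\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}
The random tape supplies $\vec r$, $H$, another $n$ uniform columns, and coins for $T$. Let $H^{(i)}$ be $H$ with its $i$-th column replaced by the $i$-th of these new columns. The advice, which may depend on the tape, consists of $n,s,t,a$ and $v=Hx$. The program prints the bits
\[
T(\vec r,H^{(1)},v),\ \dots,\ T(\vec r,H^{(n)},v).
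\]
It has size $d+O(\log u)=s+O(\log u)$ and runs in time $\poly(u)$.

If $x_i=0$, then $v=H^{(i)}x$. So $(\vec r,H^{(i)},v)$ is distributed as $(\vec r,H,Hx)$, and bit $i$ is wrong with probability $\beta\le3/q$.

If $x_i=1$, then the discarded column of $H$ is a summand of $v$. That column is uniform and independent of $(\vec r,H^{(i)})$, which determines the other summands. So $(\vec r,H^{(i)},v)$ is a uniform triple, and bit $i$ is wrong with probability at most $3/q$ by (\ref{eq:test}).

By a union bound, the program prints $x$ with probability at least $1-3n/q=1-1/a$.
\end{proof}
Both bounds on $\beta$ are now established, and the lemma follows.
\end{proof}

\subsection{Average-Case Easiness of \texorpdfstring{$\PH$}{PH} from Easiness of the Standard Gap}

\begin{lemma}\label{l:gap-to-avg}
If $\Gap^{\PH}\in\prBPP$, then $\DistPH\subseteq\AvgBPP$.
\end{lemma}
\begin{proof}
Let $(L,\cD)\in\DistPH$. There are a constant $R\ge1$ and a polynomial-time predicate $V$ such that
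\[
x\in L\iff\exists y_1\,\neg\,\exists y_2\,\neg\cdots\exists y_R\,\neg\,V(x,y_1,\dots,y_R),
\]
where the $y_j$ have polynomial length. Choose a polynomial $m=m(n)\ge n$ that exceeds all these lengths, and $|x|$ itself, for every $x$ in the support of $\cD_n$. Pad $x$ to $x10\cdots0\in\bool^m$, and let $V$ remove the padding and ignore surplus bits of each $y_j$. We may therefore assume that $x,y_1,\dots,y_R$ are all blocks.

For a string $z$ of $j+1$ blocks, define $W(z)=V(z)$ if $j=R$, and $W(z)=\bigvee_{y\in\bool^m}\neg W(zy)$ if $j<R$. Then $W(x)=L(x)$. For $j<R$, let $f(z)$ be the lexicographically first block $y$ with $W(zy)=0$. In all other cases, let $f(z)=0^m$. Thus, for $j<R$,
\begin{equation}\label{eq:prune}
W(z)=\bigvee_{y\in Y}\neg W(zy)\qquad\text{for every set of blocks $Y$ that contains $f(z)$.}
\end{equation}
Since $R$ is constant, asking whether a given prefix extends to a block $y$ with $W(zy)=0$ is a problem $\cO\in\PH$. With this oracle, $f$ is computable in polynomial time.

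Apply Lemma~\ref{l:list} in the standard setting. Choose $c$ so that $m^c\ge g(n)$, where $g$ is the polynomial of Lemma~\ref{l:coding} for the padded family. The finitely many $n$ for which $m$ is too small are handled by table lookup.

\paragraph{The Algorithm.}
On input $(x,1^n,1^k)$, set $Q=(2m+1)\,m^c\,2^{3R\Delta+3}=\poly(n)$ and $N=kQ$, and output $\Eval(x)$.
\begin{quote}
$\Eval(z)$: If $z$ has $R+1$ blocks, return $V(z)$. Otherwise run $\List$ on $z$ to obtain $Y$. If $|Y|=N$, halt the whole computation with output $\bot$. If not, return $\bigvee_{y\in Y}\neg\Eval(zy)$.
\end{quote}

\paragraph{Correctness.}
There are at most $RN^R$ calls to $\List$, so the running time is $\poly(n,k)$. For every $x$, all calls succeed except with probability $RN^R2^{-m-N}\le1/10$, as $m$ is large. When they do, Item 2 of Lemma~\ref{l:list} and (\ref{eq:prune}) show, by induction from the leaves, that every value returned by $\Eval(z)$ equals $W(z)$. So the output is $L(x)$ or $\bot$.

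\paragraph{Failure Probability.}
For a block $x$, let
\[
S_x=\{z:\ z\text{ begins with }x\text{ and }\mu_{3R}(z)\le\mu_0(x)+3R\Delta\}.
\]
Suppose all calls succeed and the output is $\bot$. Then the last call, on some string $z$, returned $N$ blocks $y$. By Item 1 of Lemma~\ref{l:list}, applied along the recursion, and by monotonicity, each $zy$ lies in $S_x$. Hence $|S_x|\ge N$. It follows that every $x$ with $|S_x|<N$ yields $\bot$ with probability at most $1/10$.

The sets $S_x$ are pairwise disjoint. By (\ref{eq:basic}), those with $\mu_0(x)=s$ have total size at most $2^{s+3R\Delta+3}$, and only values $s\le2m$ occur. Lemma~\ref{l:coding} and monotonicity give $\cD_n(x)\le m^c\,2^{-\mu_0(x)}$. Therefore
\[
\mathop{\mathbb{E}}_{x\sim\cD_n}|S_x|\le\sum_{s=0}^{2m}m^c\,2^{-s}\cdot2^{s+3R\Delta+3}=Q .
\]
By Markov's inequality, $|S_x|\ge N$ with probability at most $1/k$. The algorithm is thus an errorless heuristic scheme for $(L,\cD)$.
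\end{proof}

\end{document}
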